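# A short proof of the Kolomoitsev–Skopina uniform error estimate for quasi-projection operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolomoitsev and Skopina estimated the uniform error of multivariate quasi-projection operators under Strang–Fix, compatibility and Wiener-algebra conditions. We give a short, self-contained proof of their theorem at full strength. At a fixed point, the error is a convolution with a finite measure, up to a telescoping tail. One explicit identity writes this measure in terms of averaged finite differences. No theorem of approximation theory is quoted.

## 1. The theorem

**Notation.** Functions $f$ on $\mathbb R^d$ are bounded and Borel, and $\|f\|=\sup|f|$. The uniformly continuous ones form the space $C$. A *measure* is a finite complex Borel measure $\mu$, with total variation $\|\mu\|_1$ and Fourier transform $\widehat\mu(\xi)=\int e^{-2\pi i y\cdot\xi}\,d\mu(y)$. Integrable functions are regarded as measures, and $\varepsilon_y$ is the unit mass at $y$. Wiener's algebra is $W_0=\{\widehat h:h\in L_1\}$, with $\|\widehat h\|_{W_0}=\|h\|_1$.

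Put $K=[-\frac12,\frac12]^d$ and $U_r=\{\xi:|\xi|<r\}$. Fix a real $\eta\in C^\infty$ equal to $1$ on $K$ and to $0$ outside $2K$. Fix $s\in\mathbb N$. For an invertible matrix $A$, let

$$
\Delta_y^sf=\sum_{n=0}^s(-1)^n\binom sn f(\cdot+ny),\qquad
\Omega_s(f,A)=\sup_{|y|<1}\|\Delta^s_{Ay}f\|,
$$

$$
\mathcal B_A=\{g\in L_\infty:\operatorname{supp}\widehat g\subset A^*K\},\qquad
E_A(f)=\inf_{g\in\mathcal B_A}\|f-g\|.
$$

Let $M$ be a real matrix whose eigenvalues all exceed $1$ in modulus, so that $\|M^{-n}\|\to0$. We abbreviate

$$
\omega(f)=\Omega_s(f,I),\qquad E_n(f)=E_{M^n}(f).
$$

Let $\alpha_n=\alpha(M^n)$, $n\ge0$, be positive numbers with $\alpha_{n+1}\le c\,\alpha_n$. The Besov-type space $\mathbb B$ consists of all $f$ with $\sum_n\alpha_nE_n(f)<\infty$. Constants $c$ may change from line to line.

**The operators.** We make the following standing assumptions.

* The function $\varphi$ is continuous, and $\sum_{k\in\mathbb Z^d}|\varphi(x-k)|$ converges locally uniformly.
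* The tempered distribution $\widetilde\varphi$ is such that $a:=\overline{\widehat{\widetilde\varphi}}$ is a locally bounded function, and the kernels $\psi_n$ defined by $\widehat{\psi_n}=\eta(M^{*-n}\cdot)\,a$ satisfy $\|\psi_n\|_1\le c\,\alpha_n$ for $n\ge0$.

Then $\varphi\in L_1$ and $L:=\sup_x\sum_k|\varphi(x-k)|<\infty$. Thus the operator

$$
Su(x)=\sum_{k\in\mathbb Z^d}u(k)\,\varphi(x-k)
$$

satisfies $\|Su\|\le L\|u\|$. Since $a=\widehat{\psi_n}$ on $M^{*n}K$, we may take $a$ continuous.

Following [1, Definition 4], fix $\gamma\in(0,1]$, take $T_n\in\mathcal B_{\gamma M^n}$ with $\|f-T_n\|\le cE_{\gamma M^n}(f)$, and set

$$
Q_0f=S\Big(\lim_{n\to\infty}T_n*\psi_n\Big),\qquad
Q_jf(x)=Q_0\big[f(M^{-j}\cdot)\big](M^jx).
\tag{1}
$$

Our proof also shows that the limit exists and is independent of $\gamma$ and $T_n$. Finally, put

$$
m_0=1-a\widehat\varphi,\qquad m_l=\widehat\varphi(\cdot+l)\quad(l\in\mathbb Z^d\setminus\{0\}).
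$$

**Theorem** (Kolomoitsev–Skopina [1, Theorem 11]). *Let $\delta\in(0,1]$, and suppose that*

* **(A)** *$D^\beta m_l(0)=0$ for all $l\in\mathbb Z^d$ and $|\beta|<s$;*
* **(B)** *for $|\beta|=s$, each function $\eta(\cdot/\delta)D^\beta m_l$ belongs to $W_0$, and $\sum_{l\in\mathbb Z^d}\|\eta(\cdot/\delta)D^\beta m_l\|_{W_0}<\infty$.*

*Then the following hold, with $c$ independent of $f$ and $j\ge0$.*

*(i) For every $f\in\mathbb B$,*

$$
\|f-Q_jf\|\le c\Big(\Omega_s(f,M^{-j})+\sum_{\nu=j}^\infty\alpha_{\nu-j}E_\nu(f)\Big).
$$

*(ii) If $\alpha$ is constant, then $\|f-Q_jf\|\le c\,\Omega_s(f,M^{-j})$ for every $f\in C$.*

The standing assumptions are hypothesis 1) of [1]. Condition (A) combines the Strang–Fix condition 2) with weak compatibility 3). Condition (B) combines 4) and 5), since $W_0$ is closed under conjugation.

We read two misprints in [1] as the proof there does. The coefficient evaluated at $k$ multiplies $\varphi(x-k)$, and weak compatibility includes the complex conjugate.

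## 2. The known proof and what is new

The only earlier proof of this theorem that I know is the one in [1]. It splits $f=T+(f-T)$, where $T$ is a band-limited near-best approximant, and has four parts.

1. It proves $\|T-Q_0T\|\le c\sum_{|\beta|=s}\|D^\beta T\|$. This uses Poisson summation for a function built from $T$, $\varphi$ and $\widetilde\varphi$, followed by two chains of convolution estimates with several cutoffs.
2. It quotes the multivariate Nikol'skii–Stechkin–Boas inequality to pass from mixed derivatives of $T$ to differences.
3. It quotes the multivariate Jackson theorem.
4. It controls $Q_0(f-T)$ through two lemmas on the coefficients, proved using sequences of near-best approximants.

The same splitting is used for the $L_p$ results in [2]. It is still the method in the 2026 work [3, Theorem 3.1] on related operators.

The new contribution is the proof below, which never differentiates $f$ or an approximant of $f$.

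* **We freeze the evaluation point.** Part 1 is replaced by the computation of the Fourier transform of one measure, which does not involve $f$ (Lemma 2).
* **One identity replaces both quoted theorems.** Parts 2 and 3 are replaced by formula (5), which is proved from scratch (Lemma 1).
* **We telescope the kernels $\psi_n$.** Part 4, including the existence of $Q_j$, reduces to the single inequality (10).

Several ingredients are classical. Bounding one convolution by others through local division of Fourier transforms is Shapiro's idea [4], developed in [5, 6]. Lemma 1 is a statement of that type, and I do not claim the statement as new. Its proof here is explicit and needs no Wiener division theorem. The measure $\sigma_0$ in that proof is the usual device from proofs of Jackson's theorem. Testing on exponentials by Poisson summation is standard in Strang–Fix theory; see [7]. The use of Taylor's formula with the dilation invariance of the $W_0$-norm is retained from [1].

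## 3. The proof

Below, $\beta$ ranges over the multi-indices with $|\beta|=s$.

### 3.1. An identity for measures

**Lemma 1.** *Let $r>0$, and let $\mu$ and $w_\beta$ be measures with $\widehat\mu(\xi)=\sum_\beta\xi^\beta\,\widehat{w_\beta}(\xi)$ on $U_r$. Then, for every $f$,*

$$
\|f*\mu\|\le c(d,s,r)\Big(\|\mu\|_1+\sum_\beta\|w_\beta\|_1\Big)\,\omega(f).
$$

*Proof.* Let $\tau_yf=f(\cdot+y)$ and $N=\lfloor|y|\rfloor+1$. Raising the identity $I-\tau_y=\sum_{n=0}^{N-1}\tau_{ny/N}(I-\tau_{y/N})$ to the power $s$ gives

$$
\|\Delta_y^sf\|\le(1+|y|)^s\,\omega(f).
\tag{2}
$$

For $\theta\in C_c^\infty(\mathbb R^d)$, let $\sigma$ be the measure

$$
\sigma=\sum_{n=0}^s(-1)^n\binom sn\int\varepsilon_{-ny}\,\widehat\theta(y)\,dy,
\qquad\text{so that}\qquad
f*\sigma=\int\Delta_y^sf\;\widehat\theta(y)\,dy.
$$

Since $\widehat\theta$ decays rapidly, (2) gives

$$
\|f*\sigma\|\le c(\theta,s)\,\omega(f).
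\tag{3}
$$

Fourier inversion gives

$$
\widehat\sigma(\xi)=\sum_{n=0}^s(-1)^n\binom sn\theta(n\xi).
\tag{4}
$$

We make two kinds of choice of $\theta$.

* Take $\theta$ supported in $U_r$ with $\theta(0)=1$, and call the measure $\sigma_0$. By (4), $\widehat{\sigma_0}=1$ outside $U_r$.
* Take $\theta(\xi)=(-1)^s\xi^\beta/s!$ on $U_{sr}$, and call the measure $\sigma_\beta$. Since $\sum_{n=0}^s(-1)^n\binom sn n^s=(-1)^ss!$, formula (4) gives $\widehat{\sigma_\beta}(\xi)=\xi^\beta$ on $U_r$.

The measure $\rho=\mu-\sum_\beta\sigma_\beta*w_\beta$ has $\widehat\rho=0$ on $U_r$. Hence $\widehat\rho=\widehat{\sigma_0}\,\widehat\rho$ everywhere, that is,

$$
\mu=\sigma_0*\rho+\sum_\beta\sigma_\beta*w_\beta.
\tag{5}
$$

Convolve (5) with $f$, apply (3), and use $\|\rho\|_1\le\|\mu\|_1+c\sum_\beta\|w_\beta\|_1$. ∎

### 3.2. Freezing the evaluation point

**Lemma 2.** *Assume (A) and (B), and let $0<r\le\delta/2$. If $\psi\in L_1$ and $\widehat\psi=a$ on $U_r$, then*

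$$
\|f-S(f*\psi)\|\le c\,(1+\|\psi\|_1)\,\omega(f),
$$

*with $c$ independent of $f$ and $\psi$.*

*Proof.* For $x\in\mathbb R^d$, define the measures

$$
\lambda_x=\sum_k\varphi(x-k)\,\varepsilon_{x-k},\qquad \mu_x=\varepsilon_0-\psi*\lambda_x.
$$

Then

$$
f(x)-S(f*\psi)(x)=(f*\mu_x)(x),\qquad \|\mu_x\|_1\le1+L\|\psi\|_1.
\tag{6}
$$

We check the hypothesis of Lemma 1 for $\mu_x$, uniformly in $x$.

By (B), $D^\beta m_l=\widehat{h_{l\beta}}$ on $U_r$, where $\sum_{l,\beta}\|h_{l\beta}\|_1<\infty$. In particular, $m_l\in C^s(U_r)$. By (A) and Taylor's formula with integral remainder, for $\xi\in U_r$,

$$
m_l(\xi)=\sum_\beta\xi^\beta\,\widehat{v_{l\beta}}(\xi),
\qquad\text{where}\quad
v_{l\beta}=\frac{s}{\beta!}\int_0^1(1-t)^{s-1}\,t^{-d}h_{l\beta}(\cdot/t)\,dt.
\tag{7}
$$

Here $\|v_{l\beta}\|_1\le\|h_{l\beta}\|_1$, because $t^{-d}h(\cdot/t)$ has the same $L_1$-norm as $h$.

Fix $\xi\in U_r$. The function

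$$
x\mapsto\widehat{\lambda_x}(\xi)=\sum_k\varphi(x-k)\,e^{-2\pi i(x-k)\cdot\xi}
$$

is continuous and $\mathbb Z^d$-periodic, with Fourier coefficients $\widehat\varphi(\xi+l)$. These are absolutely summable by (7), so the function equals its Fourier series at every $x$. Therefore

$$
\widehat{\mu_x}(\xi)=m_0(\xi)-\widehat\psi(\xi)\sum_{l\ne0}e^{2\pi il\cdot x}\,m_l(\xi)
=\sum_\beta\xi^\beta\,\widehat{w_{x\beta}}(\xi),
\tag{8}
$$

where

$$
w_{x\beta}=v_{0\beta}-\psi*\sum_{l\ne0}e^{2\pi il\cdot x}\,v_{l\beta},
\qquad
\|w_{x\beta}\|_1\le(1+\|\psi\|_1)\sum_l\|h_{l\beta}\|_1.
$$

Lemma 1 and (6) finish the proof. ∎

### 3.3. Proof of the theorem

Since $\|M^{-n}\|\to0$, there is an $r\in(0,\delta/2]$ with $U_r\subset M^{*n}K$ for all $n\ge0$. So Lemma 2 applies to every $\psi_n$, with the same $r$. For the same reason, there is a $q\in\mathbb N$ such that, whenever $\nu\ge0$ and $n\ge\nu+q$,

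$$
2M^{*\nu}K\subset\gamma M^{*n}K,
\qquad\text{and hence}\qquad
E_n(f)\le E_{\gamma M^n}(f)\le E_\nu(f).
\tag{9}
$$

**Reduction to $j=0$.** The function $f_j=f(M^{-j}\cdot)$ satisfies

$$
\omega(f_j)=\Omega_s(f,M^{-j}),\qquad E_\nu(f_j)=E_{\nu+j}(f).
$$

If $f\in C$, then $f_j\in C$. If $f\in\mathbb B$, then $f_j\in\mathbb B$, because (9) gives $\alpha_\nu E_{\nu+j}(f)\le c\,\alpha_{\nu-q}E_{\nu-q}(f)$ for $\nu\ge q$. By (1), it suffices to treat $j=0$.

**The limit in (1).** Let $n,n'\ge\nu+q$ and $g\in\mathcal B_{M^\nu}$. By (9), the Fourier transform of $\psi_n-\psi_{n'}$ vanishes on $2M^{*\nu}K$. Hence $g*(\psi_n-\psi_{n'})=0$. (Indeed, $g=g*v$ for a Schwartz function $v$ with $\widehat v=1$ near $M^{*\nu}K$ and $\widehat v=0$ outside $2M^{*\nu}K$.) Subtracting $g$ from $f$ and taking the infimum over $g$, we get

$$
\|f*\psi_n-f*\psi_{n'}\|\le c\,(\alpha_n+\alpha_{n'})\,E_\nu(f),\qquad n,n'\ge\nu+q.
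\tag{10}
$$

In case (i), take $n=\nu+q$ and $n'=n+1$, and sum over $\nu\ge0$. It follows that $f*\psi_n$ converges uniformly to a function $u$ with

$$
\|u-f*\psi_q\|\le c\sum_{\nu=0}^\infty\alpha_\nu E_\nu(f).
\tag{11}
$$

In case (ii), we have $E_\nu(f)\to0$. To see this, take a Schwartz function $v$ with $\int v=1$ and $\operatorname{supp}\widehat v\subset K$. The functions $\int f(\cdot-M^{-\nu}y)\,v(y)\,dy$ lie in $\mathcal B_{M^\nu}$ and tend uniformly to $f$. So (10) again shows that $f*\psi_n$ has a uniform limit $u$.

In both cases, (9) gives

$$
\|(f-T_n)*\psi_n\|\le c\,\alpha_{n-q}E_{n-q}(f)\to0.
$$

Thus the limit in (1) equals $u$ for every choice of $\gamma$ and $T_n$, and $Q_0f=Su$.

**The estimates.** In case (i), Lemma 2 and (11) give

$$
\|f-Q_0f\|\le\|f-S(f*\psi_q)\|+L\|f*\psi_q-u\|
\le c\Big(\omega(f)+\sum_{\nu=0}^\infty\alpha_\nu E_\nu(f)\Big).
$$

In case (ii), the norms $\|\psi_n\|_1$ are bounded, so Lemma 2 gives

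$$
\|f-Q_0f\|=\lim_{n\to\infty}\|f-S(f*\psi_n)\|\le c\,\omega(f).
$$

This proves the theorem. ∎

## 4. A complement: the reduction loses nothing

This section is not needed for the theorem. Conditions (A) and (B) were used only to obtain the representation (8). That representation is also necessary for the estimate.

**Proposition 3.** *Let $\varphi$ be any function with $L<\infty$, let $\psi$ be any measure, and define $\mu_x$ as in Lemma 2. The following are equivalent.*

1. *There is a $c$ such that $\|f-S(f*\psi)\|\le c\,\omega(f)$ for all $f\in C$.*
2. *There are $r>0$ and measures $w_{x\beta}$, with $\sup_{x,\beta}\|w_{x\beta}\|_1<\infty$, such that $\widehat{\mu_x}(\xi)=\sum_\beta\xi^\beta\,\widehat{w_{x\beta}}(\xi)$ for all $x\in\mathbb R^d$ and $\xi\in U_r$.*

*Proof.* Statement 2 implies statement 1 by Lemma 1 and (6).

Conversely, let $g$ be a Schwartz function. Applying statement 1 to $f=g(x-\cdot)$ at the point $x$ gives

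$$
\Big|\int g\,d\mu_x\Big|\le c\,\omega(g)\le c\max_\beta\|D^\beta g\|.
$$

So $(D^\beta g)_\beta\mapsto\int g\,d\mu_x$ is a well-defined linear functional on a subspace of a finite product of copies of $C_0(\mathbb R^d)$. Its norm is bounded uniformly in $x$. The Hahn–Banach and Riesz theorems give measures $v_{x\beta}$, of uniformly bounded norm, with

$$
\int g\,d\mu_x=\sum_\beta\int D^\beta g\,dv_{x\beta}.
$$

Thus $\mu_x=(-1)^s\sum_\beta D^\beta v_{x\beta}$ as tempered distributions. Take Fourier transforms and put $w_{x\beta}=(-2\pi i)^sv_{x\beta}$. ∎

## References

[1] Yu. Kolomoitsev and M. Skopina, *Uniform approximation by multivariate quasi-projection operators*, arXiv:2008.06977 (2020).

[2] Yu. Kolomoitsev and M. Skopina, *Approximation by multivariate quasi-projection operators and Fourier multipliers*, arXiv:2006.13272 (2020).

[3] Yu. Kolomoitsev, *Approximation by Kantorovich-type operators in general Banach spaces*, arXiv:2607.28246 (2026).

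[4] H. S. Shapiro, *A Tauberian theorem related to approximation theory*, Acta Math. **120** (1968), 279–292.

[5] J. Boman and H. S. Shapiro, *Comparison theorems for a generalized modulus of continuity*, Ark. Mat. **9** (1971), 91–116.

[6] J. Boman, *Equivalence of generalized moduli of continuity*, Ark. Mat. **18** (1980), 73–100.

[7] C. de Boor and A. Ron, *Fourier analysis of the approximation power of principal shift-invariant spaces*, Constr. Approx. **8** (1992), 427–462.
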